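\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_l}
\newcommand{\Zl}{\overline{\mathbf{Z}}_l}
\newcommand{\Fl}{\overline{\mathbf{F}}_l}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wv}{{\widetilde{v}}}
\newcommand{\rbar}{\overline{r}_\iota}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\tbar}{\overline{\theta}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
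\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\ST}{\mathit{ST}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Level-raising for $\GL_{2n}$ without the endoscopic classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We reprove the level-raising theorem of Anastassiades and Thorne by adding the trace formulae of two unitary groups whose unstable terms cancel.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{Context.} Ribet \cite{Rib84} showed that a weight $2$ eigenform whose Hecke eigenvalue at $q$ is $\pm(q+1)$ modulo $l$ is, under mild hypotheses, congruent to a form which is Steinberg at $q$. On a definite quaternion algebra the main step, Ihara's lemma, comes down to strong approximation \cite{DT94}. Its expected analogue in higher rank was stated in \cite{CHT08}. See \cite{Tho14, Boy, Yan} for results under conditions on $l$ or on the residual representation.

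Anastassiades and Thorne \cite{AT} observed that one problem in higher rank is really of rank one. Suppose that $\pi_1, \pi_2$ are conjugate self-dual cuspidal representations of $\GL_n$ over a CM field, both twists of Steinberg at a place $w_0$. If $\pi = \pi_1 \boxplus \pi_2$ descends to a definite unitary group which at $w_0$ is $\GL_2$ of a division algebra, then the quaternionic argument applies. The hard part is the descent, since $\pi$ is endoscopic and its multiplicity depends on a global sign. They express this sign as a product of local ones and make it a square by passing to a quadratic extension. This uses endoscopic transfer, the normalized intertwining operators and character identities of \cite{Mok15}, and the transfer factors for extended pure inner twists of \cite{KMSW}. To return to $\GL_{2n}$ they use Shin's base change theorem \cite{HKV}, which also rests on endoscopic transfer.

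Thorne \cite{Tho22} has since treated summands of unequal degree by means of $p$-adic uniformization, assuming ordinarity and a genericity condition. We know of no other proof of the full theorem of \cite{AT}.

\textbf{The results of this paper.} We give a proof in which the sign is never computed. It yields the following statement, in which no extension of the base field is made.

\begin{theorem}\label{main}
Let $E$ be a CM field, unramified at all finite places over its maximal totally real subfield $F$. Let $l$ be a prime such that the $l$-adic places of $F$ split in $E$, and fix an isomorphism $\iota : \Ql \to \bC$. Let $n \geq 1$, and let $\pi_1, \pi_2$ be conjugate self-dual cuspidal automorphic representations of $\GL_n(\bA_E)$. Assume:
\begin{enumerate}
\item $\pi = \pi_1 \boxplus \pi_2$ is regular algebraic, and ramifies only at places split over $F$.
\item There are places $w_0, w_1 \nmid l$ of $E$, above distinct places $v_0, v_1$ of $F$ which split in $E$, at which $\pi_1$ and $\pi_2$ are both unramified twists of $\St_n$.
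\item Writing $\pi_{i, w_0} = \St_n(\xi_i)$, we have $\iota^{-1}(\xi_1(\varpi_{w_0}) / \xi_2(\varpi_{w_0})) \equiv q_{w_0}^n \bmod \fm_{\Zl}$.
\item $\rbar(\pi)$ is not a twist of $1 \oplus \epsilon^{-1} \oplus \dots \oplus \epsilon^{1-2n}$.
\end{enumerate}
Then there is a regular algebraic, conjugate self-dual, cuspidal automorphic representation $\Pi$ of $\GL_{2n}(\bA_E)$ such that:
\begin{enumerate}
\item[(a)] $\rbar(\Pi) \cong \rbar(\pi)$.
\item[(b)] $\Pi_{w_0}$ is an unramified twist of $\St_{2n}$.
\item[(c)] $\Pi_\infty$ has the infinitesimal character of $\pi_\infty$, and $\Pi$ is $\iota$-ordinary if $\pi$ is.
\item[(d)] $\Pi$ ramifies only at places split over $F$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{AT}, restated below as Theorem \ref{AT}, follows because a quadratic extension in which $w_0$ splits supplies the second place.

We use two definite unitary groups. The group $G_0$ is $\GL_2$ of a division algebra at $v_0$, and $G_1$ has this form at both $v_0$ and $v_1$. Their trace formulae are $\ST + \delta_0 R$ and $\ST + \delta_1 R$, where $\ST$ is the stable part and the signs $\delta_j$ are products of discriminants of hermitian spaces. We arrange that $\delta_0 = -\delta_1$. Since $\pi$ contributes to $\ST$, it descends to one of the groups. We do not learn which, and do not need to.

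On that group we show that the forms congruent to $\pi$ span a space more than twice as large at Iwahori level as at maximal level. The excess is the trace of an Euler--Poincar\'e function. Such a function has $R = 0$, so the same formula produces $\Pi$.

The trace formulae we quote are Kottwitz's pre-stabilization of the elliptic terms \cite{Kot86} and Labesse's comparison of $\ST$ with the twisted trace formula for $\GL_{2n}$ \cite{Lab11}. The only fundamental lemma involved is the one for stable base change. No proper endoscopic group, transfer factor, $L$-packet or normalized intertwining operator appears, and we need no classification of representations of $\GL_2$ of a division algebra. (As in \cite{AT}, the Galois representations in the statement are taken as known.)

\textbf{Organization of this paper.} Two local lemmas occupy \S\ref{local}. Descent and base change are proved in \S\ref{trace}, and the dimension count in \S\ref{unitary}. The theorems are deduced in \S\ref{linear}.

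\textbf{Acknowledgements.} The use of $\GL_2$ of a division algebra, and the plan of descending, raising the level and returning, are due to Anastassiades and Thorne. Lemma \ref{eis} is the strong approximation argument of \cite{DT94, AT}. The map $\partial$ of \S\ref{unitary} is the boundary map of a graph, as in \cite{Rib90}. That division algebras suppress unstable terms is an idea of Kottwitz \cite{Kot92}, and the dependence of these terms on the inner form goes back to \cite{LL79}. White \cite[Theorem E]{Whi} also obtains descents without computing a global sign, by moving within an $L$-packet at a non-split place.

\textbf{Notation.} We put $m = 2n$ and identify $\Ql$ with $\bC$ by $\iota$. At a finite place $w$, $\varpi_w$ is a uniformizer and $q_w$ the order of the residue field. The cyclotomic character is $\epsilon$. For an open compact subgroup $V$, $e_V$ is its characteristic function divided by its volume. An \emph{eigensystem} of a commutative $\Zl$-algebra is a $\Zl$-algebra homomorphism $\theta$ to $\bC$ or $\Fl$. We write $\mu(\theta, X)$ for the dimension of its generalized eigenspace in a finite-dimensional module $X$, and say that $\theta$ \emph{occurs} in $X$ if this is non-zero.

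Let $\Pi$ be a regular algebraic representation of $\GL_m(\bA_E)$ which is an isobaric sum of conjugate self-dual cuspidal ones. We use one property of its Galois representation $r_\iota(\Pi)$ \cite[Theorem 2.2]{CT14}. If $w \nmid l$ and $\Pi_w$ is unramified, then geometric Frobenius at $w$ has characteristic polynomial
\begin{equation}\label{hecke}
\sum_{i=0}^m (-1)^i q_w^{i(i-1)/2} t_i X^{m-i},
\end{equation}
where $t_i$ is the eigenvalue of the spherical Hecke operator attached to $g_{w,i} = \diag(\varpi_w 1_i, 1_{m-i})$. For a representation $\chi \circ \det$ of $\GL_m(E_w)$, (\ref{hecke}) is $\prod_{i=0}^{m-1}(X - \chi(\varpi_w) q_w^i)$. The places of $E$ split over $F$ have density one, so the polynomials (\ref{hecke}) modulo $\fm_{\Zl}$ at almost all such places determine the semisimple reduction $\rbar(\Pi)$.

The weight $\lambda$ of $\Pi$ is the highest weight of the algebraic representation whose dual has the infinitesimal character of $\Pi_\infty$. For $w \mid l$ and $b \geq 1$, let $\Iw_b \subset \GL_m(\mathcal{O}_{E_w})$ consist of the matrices which are upper unipotent modulo $\varpi_w^b$. On $\Pi_w^{\Iw_b}$ we have the commuting operators
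\[ U_w^i = \prod_{\tau : E_w \to \Ql} \tau(\varpi_w)^{-(\lambda_{\tau, m} + \dots + \lambda_{\tau, m+1-i})} \cdot [\Iw_b \, g_{w,i} \, \Iw_b] \qquad (0 \leq i \leq m). \]
One calls $\Pi$ \emph{$\iota$-ordinary} if for each $w \mid l$ and some $b$ they have a common eigenvector with unit eigenvalues \cite[Definition 2.4]{CT14}. It suffices to test one of each pair $w, w^c$: inverse transpose about the antidiagonal carries $\Pi_w$ to $\Pi_{w^c}$ and $U^i$ to $U^{m-i}(U^m)^{-1}$.

\section{Recollections on $\GL_2$ of a division algebra}\label{local}

Let $K$ be a $p$-adic field with uniformizer $\varpi$ and residue field of order $q$, and let $D$ be a central division algebra of degree $n$ over $K$. Its residue field has order $Q = q^n$. We denote reduced norms by $\det$. Put
\[ \fK = \GL_2(\mathcal{O}_D), \qquad \omega = \begin{pmatrix} 0 & 1 \\ \varpi_D & 0 \end{pmatrix}, \qquad \fI = \fK \cap \omega \fK \omega^{-1}. \]
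The Iwahori subgroup $\fI$ has index $Q + 1$ in $\fK$ and is normalized by $\omega$, while $\omega^2 = \varpi_D$ normalizes $\fK$. We have
\begin{equation}\label{generate}
\SL_2(D) \subset \langle \fK, \omega \fK \omega^{-1} \rangle.
\end{equation}
Indeed, with $s = \left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$, the right side contains $s \omega s \omega^{-1} = \diag(\varpi_D, \varpi_D^{-1})$. It therefore contains all upper and lower unipotent matrices, and these generate $\SL_2(D)$ \cite[Theorem 7.6]{PR94}.

For any $\GL_2(D)$-module $X$, let $\Tr : X^\fI \to X^\fK$ be the sum over $\fK / \fI$. The Hecke operators $T = [\fK \omega \fK] = \Tr \circ\, \omega$ and $Z = \omega^2$ act on $X^\fK$ and commute.

We choose Haar measures, here and globally, compatibly with inner twisting. We call $f^* \in C_c^\infty(\GL_m(K))$ a \emph{transfer} of $f \in C_c^\infty(\GL_2(D))$ if its orbital integral at a semisimple $\gamma^*$ equals $e(\gamma) O_\gamma(f)$ when $\gamma^*$ has the characteristic polynomial of a semisimple $\gamma \in \GL_2(D)$, and vanishes otherwise. Here $e(\gamma)$ is the Kottwitz sign of the centralizer. It is enough to check this for regular elements \cite[Proposition 2]{Kot88}, and every $f$ has a transfer \cite[B.2.c]{DKV84}.

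\begin{lemma}\label{ps}
Let $\xi_1, \xi_2$ be unitary unramified characters of $K^\times$, and put $a_i = \xi_i(\varpi)$. Let $\rho$ be the normalized induction to $\GL_2(D)$ of the character $(\xi_1 \circ \det) \otimes (\xi_2 \circ \det)$ of $D^\times \times D^\times$. Then $\rho^\fK$ is a line, on which
\begin{equation}\label{eigen}
T = Q^{1/2}(a_1 + a_2), \qquad Z = a_1 a_2.
\end{equation}
Moreover $\tr (\St_n(\xi_1) \boxplus \St_n(\xi_2))(f^*) = \tr \rho(f)$ for all $f$.
\end{lemma}

\begin{proof}
The Iwasawa decomposition shows that $\rho^\fK$ is a line. To get (\ref{eigen}), evaluate a generator at $\omega^2$ and at the representatives $\diag(1, \varpi_D)$ and $\left(\begin{smallmatrix} \varpi_D & x \\ 0 & 1 \end{smallmatrix}\right)$, $x \in \mathcal{O}_D / \varpi_D$, of $\fK \omega \fK / \fK$.

By the Weyl integration formula it remains to compare the two induced characters at corresponding regular elements. Both vanish at elliptic ones. Any other regular element of $\GL_2(D)$ is conjugate to some $\diag(d_1, d_2)$. The character of $\St_n(\xi)$ on the regular elliptic set is $(-1)^{n-1} \xi \circ \det$. So van Dijk's formula \cite{vD72} gives, for both groups, the same discriminant factor times $\xi_1(\det d_1) \xi_2(\det d_2) + \xi_1(\det d_2) \xi_2(\det d_1)$.
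\end{proof}

\begin{lemma}\label{ep}
The function $f_{EP} = e_\fI - 2 e_\fK$ has zero orbital integral at every non-elliptic semisimple element. If $\Pi$ is an irreducible unitary representation of $\GL_m(K)$ with $\tr \Pi(f_{EP}^*) \neq 0$, then $\Pi$ is an unramified twist of $\St_m$ or of the trivial representation.
\end{lemma}

\begin{proof}
Kottwitz's Euler--Poincar\'e function on a simple $p$-adic group is $\sum_x (-1)^{\dim x} \mathrm{vol}(\mathrm{Stab}\, x)^{-1} \mathrm{sgn}_x$. Here $x$ runs over facets of the building modulo the group, and $\mathrm{sgn}_x$ is the orientation character of the stabilizer, extended by zero. By \cite[Theorems 1, 2 and $2'$]{Kot88}, its non-elliptic orbital integrals vanish, the functions on $\PGL_2(D)$ and $\PGL_m(K)$ have matching orbital integrals, and (a theorem of Casselman) its trace vanishes on irreducible unitary representations other than the trivial and Steinberg ones.

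Pull these two functions back to $\GL_2(D)$ and $\GL_m(K)$, and cut them off to the set $|\det| = 1$. Their orbital integrals still match. The tree of $\PGL_2(D)$ has one orbit of vertices and one of edges, and the stabilizers contain the images of $\fK$ and $\fI$ with indices $n$ and $2n$. So the first function is a non-zero multiple of $f_{EP}$, and we may take $f_{EP}^*$ to be a multiple of the second.

If $\tr \Pi(f_{EP}^*) \neq 0$, the central character of $\Pi$ is therefore unramified, and after an unramified twist it is trivial. The trace is then a multiple of the sum of the Euler--Poincar\'e traces of the twists $\Pi \otimes (\chi \circ \det)$, with $\chi$ unramified and $\chi^m = 1$. Casselman's theorem applies.
\end{proof}

\section{Descent and base change}\label{trace}

In this section and the next we keep the hypotheses of Theorem \ref{main}. Let $S$ consist of $v_0$, $v_1$, the $l$-adic places of $F$, and the places above which $\pi$ ramifies. All of these split in $E$. For each split place $v$ we pick a place $\wv \mid v$ of $E$, with $\wv_i = w_i$, and we write $\Pi_v$ for $\Pi_\wv$.

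\subsection{Statements}

For $j \in \{0, 1\}$, let $D_j$ be the central division algebra of degree $n$ over $E$ with invariants $1/n$ at $w_i$ and $-1/n$ at $w_i^c$ for $0 \leq i \leq j$, and $0$ elsewhere. It has a positive involution $\dagger$ of the second kind \cite[\S 21, Theorem 2]{Mum70}. Define a group over $F$ by
\[ G_j = \{ g \in \GL_2(D_j) : {}^t g^\dagger g = 1 \}. \]
It is compact at infinity. At $v_i$, for $i \leq j$, it is the group $\GL_2(D_{j, w_i})$ of \S\ref{local}. At the other split places it is $\GL_m(E_\wv)$.

At an inert place $v$, a hermitian space $W$ over $E_v$ is determined by its dimension and the sign $d(W) = (-1)^{v(\det W)}$. Choose an isomorphism of $(D_{j,v}, \dagger)$ with the endomorphism algebra of an $n$-dimensional hermitian space $W_{j,v}$. We do this so that, for almost all $v$, a fixed order of $D_j$ becomes the endomorphism ring of a self-dual lattice. Put
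\[ \delta_j = \prod_{v \text{ inert}} d(W_{j,v}). \]

\begin{lemma}\label{sign}
The choices can be made so that $\delta_0 = -\delta_1$.
\end{lemma}

\begin{proof}
If $n$ is odd, we can change $\delta_j$ by multiplying the form on one $W_{j,v}$ by a uniformizer. If $n$ is even, we apply to the unitary group of $(D_j, \dagger)$ the parity law for inner forms of a unitary group in $n$ variables \cite[\S 2]{Clo91}. It says that the following local invariants have even sum: $n/2$ at a real place where the group is compact; $1$ or $0$ at a split place, according as the algebra is a division algebra or a matrix algebra; and $0$ or $1$ at an inert place, according as the group is quasi-split or not. The group of $W_{j,v}$ is quasi-split exactly when $d(W_{j,v}) = 1$. Hence $\delta_j = (-1)^{j + 1 + [F : \bQ] n/2}$.
\end{proof}

We make such a choice. Since $d(W_{j,v} \oplus W_{j,v}) = 1$, we can choose isometries of $W_{j,v} \oplus W_{j,v}$ with the standard hermitian space $E_v^m$, respecting the lattices for almost all $v$. These identify $G_j(F_v)$ with $U(E_v^m)$. We now regard $G_0$ and $G_1$ as equal at every place except $v_1$. At the finite places other than $v_0, v_1$ they also agree with their quasi-split inner form $G^*$.

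We choose a level $V = \prod_{v \neq v_0} V_v$ as follows. For $v \notin S$, $V_v$ is the standard hyperspecial subgroup. For $v \in S - \{v_0, v_1\}$, it is an open subgroup of $\GL_m(\mathcal{O}_{E_\wv})$ with $\pi_v^{V_v} \neq 0$. If $\pi$ is $\iota$-ordinary and $v \mid l$, we take a group $\Iw_b$ which exhibits this. The subgroup $V_{v_1} \subset G_j(F_{v_1})$ will be chosen in Proposition \ref{descent}.

Let $\bT^S$ be the tensor product of the spherical Hecke algebras over $\Zl$ at the split places outside $S$. If $\pi$ is $\iota$-ordinary, let $\bT$ be the polynomial ring over $\bT^S$ on the $U_\wv^i$ with $v \mid l$. Otherwise let $\bT = \bT^S$. Let $\sigma_\infty$ be the irreducible representation of $G_j(F \otimes \bR)$ whose dual has highest weight given by the weight $\lambda$ of $\pi$. Writing $\mathcal{A}(G_j)$ for the space of automorphic forms, we get for $J \in \{\fK, \fI\}$ (subgroups of $G_j(F_{v_0})$) the finite-dimensional $\bT$-module
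\[ A_j(J) = \Hom_{G_j(F \otimes \bR)}(\sigma_\infty, \mathcal{A}(G_j))^{V J}. \]

Let $\cP$ be the set of representations $\Pi = \Pi_1 \boxplus \dots \boxplus \Pi_k$ of $\GL_m(\bA_E)$, with each $\Pi_i$ unitary and discrete automorphic, such that $\Pi$ is conjugate self-dual, is unramified outside $S$, and has the infinitesimal character of $\pi_\infty$. Each $\Pi \in \cP$ gives a finite-dimensional $\bT$-module
\[ X(\Pi) = \bigotimes_{v \text{ split},\ v \neq v_0, v_1} \Pi_v^{V_v}. \]
Fix an eigensystem $\theta$ occurring in $X(\pi)$. If $\pi$ is $\iota$-ordinary, take one for which all the $\theta(U_\wv^i)$ are units.

\begin{proposition}\label{descent}
For some $j \in \{0, 1\}$ and some torsion-free $V_{v_1}$, the space $A_j(\fK)$ contains a non-zero vector on which $\bT$ acts by $\theta$ and $T, Z$ act by \textup{(\ref{eigen})}, with $a_i = \xi_i(\varpi_{w_0})$ and $Q = q_{w_0}^n$.
\end{proposition}

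\begin{proposition}\label{bc}
Let $j$ and $V_{v_1}$ be arbitrary, and let $\theta'$ be an eigensystem of $\bT$ with $\mu(\theta', A_j(\fI)) \neq 2 \mu(\theta', A_j(\fK))$. Then $\theta'$ occurs in $X(\Pi)$ for some $\Pi \in \cP$ which is either one-dimensional, or cuspidal with $\Pi_{w_0}$ an unramified twist of $\St_m$.
\end{proposition}

\subsection{A sum of two trace formulae}

Let $\cH^S$ be the complex spherical Hecke algebra of $\GL_m(\bA_E^{S, \infty})$, and let $\beta$ be the base change homomorphism from $\cH^S$ to the spherical Hecke algebra of $G_j(\bA_F^{S, \infty})$. It is surjective at the split places. We use test functions
\[ f = f_\infty \otimes \bigotimes_{v \in S} f_v \otimes \beta(h) \qquad (h \in \cH^S), \]
where $f_\infty$ is the character of $\sigma_\infty^\vee$ divided by the volume of $G_j(F \otimes \bR)$. We write $\tr_j(f)$ for the trace of $f$ on $\mathcal{A}(G_j)$. For $v \in S$, $f_v^*$ denotes a transfer of $f_v$ if $v = v_i$ with $i \leq j$, and $f_v$ itself otherwise. Adelic measures are Tamagawa measures, factored so that $V_v$ has volume $1$ for $v \notin S$.

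For a semisimple $\gamma_0 \in G^*(F)$, let $C(\gamma_0)$ be the set of conjugacy classes in $G_j(\bA_F)$ which are stably conjugate to $\gamma_0$ at every place. Suppose it is not empty. By compactness, the eigenvalues of $\gamma_0$ have absolute value $1$ in every complex embedding. So $E[\gamma_0]$ is a product of $r$ CM fields, on each of which the adjoint involution is complex conjugation. This algebra embeds in $M_2(D_{j, w_0})$, so $r \leq 2$.

If $r = 2$, choose $P \in E[X]$ such that $P(\gamma_0)$ is an idempotent other than $0$ and $1$. For $\gamma \in C(\gamma_0)$ define
\[ \kappa(\gamma) = \prod_{v \text{ inert}} d(P(\gamma_v) E_v^m). \]
Almost all factors are $1$, because the orthogonal projector $P(\gamma_v)$ is integral for almost all $v$. The other idempotent gives the same value, since $d(E_v^m) = 1$. Summing over stable classes $\gamma_0$, and writing $e(\gamma)$ for the product of the local Kottwitz signs, put
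\begin{align*}
\ST(f) &= 2 \sum_{\gamma_0} \sum_{\gamma \in C(\gamma_0)} e(\gamma) O_\gamma(f), \\
R(f) &= 2 \sum_{\gamma_0 :\, r = 2} \ \sum_{\gamma \in C(\gamma_0)} \kappa(\gamma) e(\gamma) O_\gamma(f).
\end{align*}

\begin{lemma}\label{geom}
We have $\tr_j(f) = \ST(f) + \delta_j R(f)$.
\end{lemma}

\begin{proof}
Let $I$ be the centralizer of $\gamma_0$. Kottwitz attaches to it a finite abelian group $\mathcal{K}$, and to each $\gamma \in C(\gamma_0)$ a character $\obs(\gamma)$ of $\mathcal{K}$. This character is trivial exactly when $\gamma$ meets $G_j(F)$, and $\obs(\gamma') / \obs(\gamma)$ is the product of the local invariants $\inv(\gamma_v, \gamma'_v)$ \cite[\S 6.5, Theorem 6.6]{Kot86}. The group $G_j$ is anisotropic with Tamagawa number $2$, and \cite[\S 9.6]{Kot86}, together with \cite{Kot88}, gives
\[ \tr_j(f) = 2 \sum_{\gamma_0} \sum_{\gamma \in C(\gamma_0)} \sum_{s \in \mathcal{K}} \obs(\gamma)(s) \, e(\gamma) O_\gamma(f). \]
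Since $\ker^1(F, Z(\widehat{G}^*))$ is trivial, $\mathcal{K} = Z(\widehat{I})^\Gamma / Z(\widehat{G}^*)^\Gamma$, where $\Gamma = \Gal(\overline{F}/F)$. As $I$ is a product of $r$ restrictions of scalars of unitary groups, this is $\{\pm 1\}^r / \{\pm 1\}$. So we need only show that $\obs(\gamma)(s) = \delta_j \kappa(\gamma)$ when $r = 2$ and $s \neq 1$.

First, $\obs(\gamma)(s) \kappa(\gamma)$ is constant on $C(\gamma_0)$. Indeed, $s$ is the image of $-1$ under the dual of the homomorphism $I \to U_1$ given by the determinant on the image of $P(\gamma_0)$. The value of $\inv(\gamma_v, \gamma'_v)$ on $s$ is therefore its image in $H^1(F_v, U_1) = F_v^\times / \mathrm{N} E_v^\times$. This is the ratio of the discriminants of the images of $P(\gamma_v)$ and $P(\gamma'_v)$. It is trivial at split places, and also at real places, where both spaces are positive definite. The product over all $v$ is thus $\kappa(\gamma') / \kappa(\gamma)$.

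Next, $\kappa$ takes both values. Choose a place $v$ whose Frobenius is complex conjugation in the CM field generated over $E$ by the eigenvalues of $\gamma_0$. Then $v$ is inert and the eigenvalues are norm one elements of $E_v$, so $\gamma_v$ has an orthogonal eigenbasis. Multiply the form by a uniformizer on one basis vector in the image of $P(\gamma_v)$ and on one in its kernel. The new space is still isometric to $E_v^m$. Transporting $\gamma_v$ by an isometry gives a stable conjugate for which the factor of $\kappa$ at $v$ has changed sign.

It follows that $\obs$ is trivial on some class, which then contains an element $\gamma \in G_j(F)$. It remains to check that $\kappa(\gamma) = \delta_j$. The image of $P(\gamma)$ in $D_j^2$ is a line $x D_j$. Put $a = x_1^\dagger x_1 + x_2^\dagger x_2$. Its reduced norm $\det a$ is a totally positive element of $F$. At an inert place, $x$ maps $W_{j,v}$ isomorphically onto the image of $P(\gamma)$, and $\langle xy, xy' \rangle = \langle y, a y' \rangle$. Hence
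\[ \kappa(\gamma) = \delta_j \prod_{v \text{ inert}} (-1)^{v(\det a)} = \delta_j, \]
by the product formula for the quadratic character of $E/F$.
\end{proof}

We next state the stable base change identity in the form we need.

\begin{theorem}[Labesse]\label{labesse}
There are constants $a(\Pi)$, independent of $j$ and $f$, with $a(\pi) \neq 0$ and
\[ \ST(f) = \sum_{\Pi \in \cP} a(\Pi) \tr \Pi^{S, \infty}(h) \prod_{v \in S} \tr \Pi_v(f_v^*). \]
Only finitely many $\Pi$ contribute when the levels of the $f_v^*$ are bounded.
\end{theorem}

\begin{proof}
We explain how to read this off from \cite{Lab11}, which applies because $F \neq \bQ$. The function $f_\infty$ has the same stable orbital integrals as a non-zero multiple $f_\infty^*$ of the Euler--Poincar\'e function of the same weight on $G^*(F \otimes \bR)$ \cite[Lemma 3.1]{Kot92}. So $\ST(f)$ is the stable elliptic trace on $G^*$ of $f_\infty^* \otimes \bigotimes f_v^* \otimes \beta(h)$.

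This function is associated, in the sense of \cite[\S 4]{Lab11}, to the following function $\phi$ on twisted $\GL_m(\bA_E)$. At infinity, $\phi$ is a non-zero multiple of the Lefschetz function. At $v \in S$ it is $f_v^*$ at $\wv$ and the idempotent of a small open compact subgroup at $\wv^c$. Outside $S$ it is $h$, by the fundamental lemma for stable base change \cite{Clo90, Lab90}.

By \cite[Th\'eor\`eme 4.12]{Lab11}, $\ST(f)$ is a fixed non-zero multiple of the discrete part of the twisted trace formula for $\phi$. By \cite[Proposition 3.4]{Lab11}, that is a sum over triples consisting of a Levi subgroup $L$, a discrete automorphic representation of $L$, and a regular twisted Weyl element fixing it. Each term is a non-zero constant times a twisted character of the induced representation $\Pi$, which is irreducible. The twisted trace of $\phi$ vanishes unless $\Pi \in \cP$, and is then a constant multiple of $\tr \Pi^{S, \infty}(h) \prod_{v \in S} \tr \Pi_v(f_v^*)$. This gives the formula. The finiteness holds because level and infinitesimal character are bounded.

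By \cite{JS81, MW89}, the triples giving $\pi$ are the Weyl conjugates of a single one. It consists of $\GL_n \times \GL_n$, the representation $\pi_1 \boxtimes \pi_2$, and the element acting by conjugate duality on each factor. (This element acts by $-1$ on the split centre, so it is regular.) Conjugate triples contribute equally, by the functional equation of intertwining operators. Finally $\pi_\infty$, being unitary, generic and regular algebraic, is the tempered cohomological representation of its weight. The Lefschetz function has non-zero twisted trace on it \cite[Lemme 4.7]{Lab11}. Hence $a(\pi) \neq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Let $f^{(1)}$ be a test function on $G_1$ whose component at $v_1$ is $e_\fK$. Let $f^{(0)}$ be the function on $G_0$ obtained by replacing this component by a transfer. A stable class at $v_1$ contains at most one conjugacy class, and $\kappa$ depends only on the inert places. So the definition of transfer gives $R(f^{(0)}) = R(f^{(1)})$ and $\ST(f^{(0)}) = \ST(f^{(1)})$, term by term. By Lemmas \ref{sign} and \ref{geom},
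\begin{equation}\label{sum}
\tr_0(f^{(0)}) + \tr_1(f^{(1)}) = 2\, \ST(f^{(1)}).
\end{equation}

In each $G_j(F_{v_1})$ choose a torsion-free open compact subgroup $V_{v_1}$ under which $f^{(j)}_{v_1}$ is bi-invariant. Let $B_j \subset A_j(\fK)$ be the generalized eigenspace of $\cH^S$ for the character by which it acts on $\pi$. Distinct members of $\cP$ give distinct characters of $\cH^S$ \cite{JS81}. We insert Theorem \ref{labesse} in (\ref{sum}), vary $h$ to isolate the character of $\pi$, and apply Lemma \ref{ps} at $v_0$ and $v_1$. With $\rho$ attached to $\xi_1, \xi_2$, this gives
\[ \sum_{j=0}^1 \tr \big( t f^{(j)}_{v_1} \mid B_j \big) = 2 a(\pi) \tr \big( t \mid \rho^\fK \otimes X(\pi) \big) \qquad (t \in \bT[T, Z]). \]
Since $f^{(j)}_{v_1}$ commutes with $\bT[T, Z]$, the left side is a linear combination of eigensystems occurring in $B_0$ or $B_1$. On the right, the eigensystem we want has non-zero coefficient. By linear independence of characters it occurs in some $B_j$, which therefore contains an eigenvector for it.
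\end{proof}

\begin{proof}[Proof of Proposition \ref{bc}]
Take $f_{v_0} = f_{EP}$ and $f_{v_1} = e_{V_{v_1}}$. A class with $r = 2$ is not elliptic at $v_0$, so $R(f) = 0$ by Lemma \ref{ep}. Lemma \ref{geom} and Theorem \ref{labesse} now give, for $t \in \bT$,
\begin{multline*}
\tr(t \mid A_j(\fI)) - 2 \tr(t \mid A_j(\fK)) \\
= \sum_{\Pi \in \cP} a(\Pi) \tr \Pi_{w_0}(f_{EP}^*) \tr \Pi_{w_1}(f_{v_1}^*) \tr(t \mid X(\Pi)).
\end{multline*}
By linear independence, $\theta'$ occurs in some $X(\Pi)$ with $\tr \Pi_{w_0}(f_{EP}^*) \neq 0$. By Lemma \ref{ep}, $\Pi_{w_0}$ is an unramified twist of $\St_m$ or of the trivial representation. Neither is properly induced, so $\Pi$ is discrete. In the first case $\Pi$ is cuspidal, since residual representations have no generic component \cite{MW89}. In the second it is one-dimensional, by strong approximation for $\SL_m$.
\end{proof}

\section{Level-raising -- unitary group case}\label{unitary}

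Take $j$ and $V_{v_1}$ as in Proposition \ref{descent}. We drop the index $j$, and write $D$ for $D_{j, w_0}$.

\begin{proposition}\label{count}
The eigensystem $\theta$ takes values in $\Zl$, and there is an eigensystem $\theta' : \bT \to \Zl$ with $\theta' \equiv \theta \bmod \fm_{\Zl}$ and $\mu(\theta', A(\fI)) > 2 \mu(\theta', A(\fK))$.
\end{proposition}

We first recall the integral structure. Through $\iota$, we view $\sigma_\infty^\vee$ as an algebraic representation of $\prod_{v \mid l} \GL_m(E_\wv)$. Let $M$ be a $\Zl$-lattice in it coming from representations of the group scheme $\GL_m$, and put $\Mbar = M \otimes \Fl$. For $N \in \{M, \Mbar, \Mbar{}^\vee\}$ and $J \in \{\fK, \fI\}$, let
\[ A(J, N) = \{ \varphi : G(F) \backslash G(\bA_F^\infty) \to N \mid \varphi(g u) = u_l^{-1} \varphi(g) \text{ for } u \in V J \}. \]
Then $A(J, M)$ is a lattice in $A(J)$ \cite[Proposition 3.3.2]{CHT08}. It is $\bT$-stable. For $U_w^i$, this holds because $M$ is the sum of its weight spaces and the normalizing scalar is the inverse of the lowest weight evaluated at $g_{w,i}$.

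The stabilizers of $VJ$ on $G(F) \backslash G(\bA_F^\infty)$ are finite and embed in $V_{v_1}$, so they are trivial. Hence $A(J, N)$ is a sum of copies of $N$ indexed by the finite set $G(F) \backslash G(\bA_F^\infty) / VJ$. In particular $A(J, \Mbar) = A(J, M) \otimes \Fl$, and summation over this set puts $A(J, \Mbar)$ and $A(J, \Mbar{}^\vee)$ in perfect duality.

Call an $\Fl$-valued eigensystem \emph{Eisenstein} if there is a smooth character $\psi : U_1(F) \backslash U_1(\bA_F^\infty) \to \Fl^\times$ such that, on $\bT^S$, it is given by
\[ [V_v g V_v] \mapsto \#(V_v g V_v / V_v) \, \psi(\det g). \]

\begin{lemma}\label{eis}
Let $N$ be $\Mbar$ or $\Mbar{}^\vee$. Every eigensystem of $\bT^S$ occurring in the space of $\SL_2(D)$-invariant elements of $A(\fK, N)$ is Eisenstein.
\end{lemma}

\begin{proof}
Such an element is locally constant. Since $\SL_2(D) = G^{\mathrm{der}}(F_{v_0})$ is normal in $G(\bA_F^\infty)$, it is left invariant under $G^{\mathrm{der}}(F) G^{\mathrm{der}}(F_{v_0})$. By strong approximation \cite[Theorem 7.12]{PR94} it is invariant under $G^{\mathrm{der}}(\bA_F^\infty)$.

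The map $\det : G \to U_1$ is surjective on local, adelic and rational points, since its fibres are torsors under a simply connected group and have points at the real places \cite[Theorems 6.4 and 6.6]{PR94}. So the coordinates of our element are functions on a finite quotient of $U_1(F) \backslash U_1(\bA_F^\infty)$. On such functions $[V_v g V_v]$ acts as $\#(V_v g V_v / V_v)$ times translation by $\det g$. A non-zero joint eigenspace of these operators is stable under all translations, and so contains a character $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
The eigensystem $\theta$ is integral because it occurs in $A(\fK)$. Its reduction $\tbar$ is not Eisenstein. Otherwise, put $\chi(x) = \psi(x / x^c)$, a character of finite order of $\bA_E^\times / E^\times$. At the split places outside $S$, the polynomial (\ref{hecke}) of $\pi$ would reduce to $\prod_i (X - \chi(\varpi_w) q_w^i)$, contrary to hypothesis (4) of Theorem \ref{main}.

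Consider the $\bT$-linear map
\[ \partial : A(\fI, \Mbar) \to A(\fK, \Mbar)^2, \qquad \partial \varphi = (\Tr \varphi, \Tr \omega \varphi). \]

We claim that $\tbar$ does not occur in the cokernel. The transpose of $\partial$ is $(\varphi_1, \varphi_2) \mapsto \varphi_1 + \omega^{-1} \varphi_2$. An element of its kernel is determined by $\varphi_2 = -\omega \varphi_1$, which is fixed by $\fK$ and $\omega \fK \omega^{-1}$. By (\ref{generate}) and Lemma \ref{eis}, only Eisenstein systems occur in this kernel. The transpose of $[V_v g V_v]$ is $[V_v g^{-1} V_v]$, so dualizing merely replaces $\psi$ by $\psi^{-1}$. The claim follows.

On the other hand, $\tbar$ occurs in the kernel of $\partial$. Scale the vector of Proposition \ref{descent} to lie in $A(\fK, M)$ and have non-zero reduction $\varphi$. Put $\alpha = Q^{1/2} a_2$. The eigenvalues (\ref{eigen}) are $\alpha (1 + a_1 / a_2)$ and $\alpha^2 a_1 / (Q a_2)$. The second is a unit, as $Z$ is an automorphism of the lattice. Since $a_1 / a_2 \equiv Q$, we see that $\alpha$ is a unit and
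\[ T \varphi = \alpha (Q + 1) \varphi, \qquad Z \varphi = \alpha^2 \varphi. \]
Hence $\varphi' = \omega \varphi - \alpha \varphi$ satisfies $\Tr \varphi' = 0$ and $\omega \varphi' = -\alpha \varphi'$, and so $\partial \varphi' = 0$. The algebra $\bT$ acts on $\varphi'$ by $\tbar$. If $\varphi'$ were zero, then $\varphi$ would be fixed by $\fK$ and $\omega \fK \omega^{-1}$, and $\tbar$ would be Eisenstein.

We conclude that $\mu(\tbar, A(\fI, \Mbar)) > 2 \mu(\tbar, A(\fK, \Mbar))$. Putting the action of $\bT$ on $A(J, M)$ in triangular form shows that $\mu(\tbar, A(J, \Mbar))$ is the sum of the $\mu(\theta', A(J))$ over the lifts $\theta'$ of $\tbar$. So the inequality holds for some lift.
\end{proof}

\section{Level-raising -- general linear group case}\label{linear}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta'$ from Proposition \ref{count}, and then $\Pi \in \cP$ from Proposition \ref{bc}. Since $\theta' \equiv \theta$ and both representations are conjugate self-dual, the polynomials (\ref{hecke}) of $\Pi$ and $\pi$ are congruent at every place of $E$ above a split place outside $S$. If $\Pi = \chi \circ \det$, then $\chi$ is an algebraic Hecke character and $\rbar(\pi) \cong \rbar(\chi) \otimes (1 \oplus \epsilon^{-1} \oplus \dots \oplus \epsilon^{1-m})$, contrary to hypothesis. So $\Pi$ is cuspidal and satisfies (a) and (b). Membership in $\cP$ gives (d) and the first part of (c). If $\pi$ is $\iota$-ordinary, then the $\theta'(U_\wv^i)$ are units, so $\Pi$ is $\iota$-ordinary.
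\end{proof}

We now recover \cite[Theorem 5.1]{AT}.

\begin{theorem}[Anastassiades--Thorne]\label{AT}
Keep the hypotheses of Theorem \ref{main}, except the existence of $w_1$. Let $F'/F$ be any totally real quadratic extension in which $v_0$ splits, and put $E' = E F'$. Assume that $\rbar(\pi)|_{G_{E'}}$ is not a twist of $1 \oplus \epsilon^{-1} \oplus \dots \oplus \epsilon^{1-2n}$. Then there are a place $w_0' \mid w_0$ of $E'$ and a regular algebraic, conjugate self-dual, cuspidal automorphic representation $\Pi$ of $\GL_{2n}(\bA_{E'})$ such that:
\begin{enumerate}
\item $\rbar(\Pi) \cong \rbar(\pi)|_{G_{E'}}$.
\item $\Pi_{w_0'}$ is an unramified twist of $\St_{2n}$.
\item At each archimedean place, $\Pi$ has the infinitesimal character of $\pi$ at the place below. If $\pi$ is $\iota$-ordinary, so is $\Pi$.
\item $\Pi$ ramifies only at places split over $F'$.
\end{enumerate}
\end{theorem}

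\begin{proof}
Let $\pi_i'$ be the base change of $\pi_i$ to $E'$ \cite[Ch.~3]{AC89}. It is conjugate self-dual. At both places of $E'$ above $w_0$ it is $\St_n(\xi_i)$, so it is cuspidal. These two places lie above distinct places of $F'$. The conditions on ramification and splitting pass from $E/F$ to $E'/F'$. So Theorem \ref{main} applies to $\pi' = \pi_1' \boxplus \pi_2'$.

It remains to recall why $\pi'$ is $\iota$-ordinary if $\pi$ is. A generic representation is $\iota$-ordinary at $w \mid l$ exactly when it is a subquotient of the normalized induction of characters $\chi_1, \dots, \chi_m$ whose $l$-adic valuations are
\[ \val \chi_i(x) = \sum_{\tau : E_w \to \Ql} \Big( \lambda_{\tau, m+1-i} + i - \frac{m+1}{2} \Big) \val \tau(x) \qquad (x \in E_w^\times); \]
see \cite[Lemma 2.5]{CT14}. This condition is preserved on composing the $\chi_i$ with a norm.
\end{proof}

The version in \cite[Theorem 1.1]{AT} has no splitting hypotheses, and follows in the usual way.

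\begin{corollary}
Let $E$ be any CM field and $l$ any prime. Let $\pi_1, \pi_2$ be conjugate self-dual cuspidal representations of $\GL_n(\bA_E)$ with $\pi = \pi_1 \boxplus \pi_2$ regular algebraic. Suppose that both are unramified twists of $\St_n$ at a place $w_0 \nmid l$, and that hypotheses \textup{(3)} and \textup{(4)} of Theorem \ref{main} hold. Then the conclusion of Theorem \ref{AT} holds for some biquadratic CM extension $E'/E$.
\end{corollary}

\begin{proof}
Let $L/E$ be the extension cut out by $\rbar(\pi) \oplus \overline{\epsilon}$. Take a finite set $\Sigma$ of finite places of $F$ containing those below $w_0$, those dividing $l$, and those at which $E/F$ or $\pi$ ramifies. Enlarge it so that the Frobenius classes at the unramified places above $\Sigma$ exhaust $\Gal(L/E)$. By weak approximation, choose distinct totally real quadratic extensions $F_1, F_2$ of $F$ such that, for each $v \in \Sigma$, $F_1 \otimes_F F_v \cong E \otimes_F F_v$ and $v$ splits in $F_2$.

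The places of $E$ above $\Sigma$ split completely in $E' = E F_1 F_2$. So $E' \cap L = E$, and hypotheses (3) and (4) persist over $E F_1$ and $E'$. The places of $F_1$ above $\Sigma$ split in $E F_1$, and the other finite places are unramified in it. Now apply Theorem \ref{AT} to the base change of $\pi$ to $E F_1$, with $F' = F_1 F_2$.
\end{proof}

\begin{thebibliography}{KMSW}

\bibitem[AC89]{AC89} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton, 1989.

\bibitem[AT]{AT} C.~Anastassiades and J.~A.~Thorne, \emph{Raising the level of automorphic representations of $\GL_{2n}$ of unitary type}, arXiv:1912.11267.

\bibitem[Boy]{Boy} P.~Boyer, \emph{Ihara's lemma and integral modularity lifting in higher rank}, arXiv:2304.11351.

\bibitem[CHT08]{CHT08} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008), 1--181.

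\bibitem[Clo90]{Clo90} L.~Clozel, \emph{The fundamental lemma for stable base change}, Duke Math. J. \textbf{61} (1990), 255--302.

\bibitem[Clo91]{Clo91} L.~Clozel, \emph{Repr\'esentations galoisiennes associ\'ees aux repr\'esentations automorphes autoduales de $\GL(n)$}, Publ. Math. IH\'ES \textbf{73} (1991), 97--145.

\bibitem[CT14]{CT14} L.~Clozel and J.~A.~Thorne, \emph{Level-raising and symmetric power functoriality, I}, Compos. Math. \textbf{150} (2014), 729--748.

\bibitem[DKV84]{DKV84} P.~Deligne, D.~Kazhdan and M.-F.~Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, Representations of reductive groups over a local field, Hermann, 1984, 33--117.

\bibitem[DT94]{DT94} F.~Diamond and R.~Taylor, \emph{Nonoptimal levels of mod $l$ modular representations}, Invent. Math. \textbf{115} (1994), 435--462.

\bibitem[HKV]{HKV} F.~Herzig, K.~Kozio{\l} and M.-F.~Vign\'eras, \emph{On the existence of admissible supersingular representations of $p$-adic reductive groups}, with an appendix by S.~W.~Shin, Forum Math. Sigma \textbf{8} (2020).

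\bibitem[JS81]{JS81} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem[KMSW]{KMSW} T.~Kaletha, A.~M\'inguez, S.~W.~Shin and P.-J.~White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem[Kot86]{Kot86} R.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986), 365--399.

\bibitem[Kot88]{Kot88} R.~Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. \textbf{127} (1988), 629--646.

\bibitem[Kot92]{Kot92} R.~Kottwitz, \emph{On the $\lambda$-adic representations associated to some simple Shimura varieties}, Invent. Math. \textbf{108} (1992), 653--665.

\bibitem[Lab90]{Lab90} J.-P.~Labesse, \emph{Fonctions \'el\'ementaires et lemme fondamental pour le changement de base stable}, Duke Math. J. \textbf{61} (1990), 519--530.

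\bibitem[Lab11]{Lab11} J.-P.~Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, On the stabilization of the trace formula, Int. Press, 2011, 429--470.

\bibitem[LL79]{LL79} J.-P.~Labesse and R.~P.~Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979), 726--785.

\bibitem[Mok15]{Mok15} C.~P.~Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1108.

\bibitem[Mum70]{Mum70} D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[MW89]{MW89} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 605--674.

\bibitem[PR94]{PR94} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Rib84]{Rib84} K.~Ribet, \emph{Congruence relations between modular forms}, Proc. ICM (Warsaw, 1983), PWN, 1984, 503--514.

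\bibitem[Rib90]{Rib90} K.~Ribet, \emph{On modular representations of $\Gal(\overline{\bQ}/\bQ)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem[Tho14]{Tho14} J.~A.~Thorne, \emph{Raising the level for $\GL_n$}, Forum Math. Sigma \textbf{2} (2014), e16.

\bibitem[Tho22]{Tho22} J.~A.~Thorne, \emph{A $p$-adic approach to the existence of level-raising congruences}, arXiv:2212.03591.

\bibitem[vD72]{vD72} G.~van Dijk, \emph{Computation of certain induced characters of $p$-adic groups}, Math. Ann. \textbf{199} (1972), 229--240.

\bibitem[Whi]{Whi} P.-J.~White, \emph{Tempered automorphic representations of the unitary group}, arXiv:1106.1127.

\bibitem[Yan]{Yan} X.~Yang, \emph{On Ihara's lemma for definite unitary groups}, arXiv:2504.07504.

\end{thebibliography}

\end{document}
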